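\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal N}
\newcommand{\ra}{\rightarrow}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{\bf A short proof of Xie's theorem on shear maps of nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xie's theorem, which determines when a shear map of a
simply connected nilpotent Lie group is a quasiisometry and when it is at
finite distance from an affine map. A single argument covers Riemannian and
Carnot metrics, and it needs no estimate for either.
\end{abstract}

{\small {\bf Mathematics Subject Classification (2020).} 20F65, 22E25, 53C17.}

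\section{Introduction}\label{s0}

We reprove the main theorem of Xie \cite{X}, which provides every nontrivial
simply connected nilpotent Lie group with self quasiisometries that are not at
finite distance from any affine map.

Pansu \cite{P} showed that the quasiconformal self maps of the quaternionic
Heisenberg group are affine. As recorded in \cite{X}, Cornulier asked if some
nilpotent group is similarly rigid at large scale, and Kleiner asked this for
the quaternionic Heisenberg group. Xie's negative answer comes from the
following construction. Let $N$ be a simply connected nilpotent Lie group of
step $r\ge 2$, identified with its Lie algebra $\N$. Let $\pi$ be the
projection along $[\N,\N]$ onto a complement $V_1$, and let $V_r$ be the last
nonzero term of the lower central series. A map $g:V_1\ra V_r$ gives rise to
the shear map
$$S_g(x)=x+g(\pi x).$$
The theorem says that (1) $S_g$ is a quasiisometry exactly when $g$ is large
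scale Lipschitz, and (2) for such $g$, the map $S_g$ is at finite distance from
an affine map exactly when $g$ is at finite distance from a linear map.

In \cite[Section 2]{X} there are two versions of this theorem. For Carnot
metrics, (1) is obtained from estimates for a homogeneous quasi-norm. For
Riemannian metrics it is obtained from a ball-box theorem (see \cite{K}), after
a suitable choice of $V_1$ and of the inner product. For (2), the
Campbell-Baker-Hausdorff (CBH) formula is used to approximate $g$ by a
polynomial map, whose degree is then bounded by the growth of $g$. We know of
no other proof in the literature. BiLipschitz shear maps, a finer matter
involving all scales, are studied in \cite{DFX} for Carnot-by-Carnot groups.

The proof in Section \ref{s1} uses no quasi-norm, ball-box theorem or
polynomial approximation, and it does not separate the two kinds of metric. For
(1) we compare $S_g$ and $g$ only on balls of one fixed radius. There it is
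enough to know which sets are bounded, and these are the same for $d$ and for a
Euclidean norm. For (2) we use the fact that a bounded linear map (one with
bounded image) is zero. The result is slightly stronger than in \cite{X}: the
complement $V_1$ is arbitrary, and (2) holds for every map $g$.

Several ingredients are borrowed. The identity (\ref{increment}), the formula
$S_g^{-1}=S_{-g}$ and the passage from an affine map to an automorphism are in
\cite{X}. Testing the large scale Lipschitz condition at one scale is standard
\cite{CH}, and \cite{X} applies it to $g$; here it is also applied to $S_g$,
which is what removes the estimates. For $g=0$, our argument for (2) reduces to
a proof of the classical fact that $N$ has no nontrivial automorphism of
bounded displacement; compare Tits \cite{T}. We do not assume that fact.

\section{Shear maps}\label{s1}

In this section we fix notation and prove the theorem. Let $N$ be a simply
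connected nilpotent Lie group of step $r\ge 2$. (For $r=1$ see Section
\ref{s2}.) We use exponential coordinates, so that $N$ is the vector space $\N$
with the CBH product $*$, the identity is $0$, the inverse of $x$ is $-x$, and
Lie group automorphisms are linear. An \emph{affine map} is a map
$x\mapsto a*Ax$ with $a\in N$ and $A$ such an automorphism. These are exactly
the compositions of left translations and automorphisms.

Put $\N_1=\N$ and $\N_{k+1}=[\N,\N_k]$, so that $\N_{r+1}=0$. Let $V_r=\N_r$,
let $V_1$ be any linear complement of $\N_2$, and let $\pi:\N\ra V_1$ be the
projection with kernel $\N_2$. In a Carnot group one may take $V_1$ to be the
first layer. Fix a Euclidean norm $|\cdot|$ on $\N$; it defines the metrics on
$V_1$ and $V_r$.

Every term of the CBH formula after $x+y$ lies in the ideal generated by
$[x,y]$. All that we need from the formula is therefore
\begin{equation}\label{cbh}
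x*y\equiv x+y \pmod{I}\qquad\text{for every ideal $I$ containing $[x,y]$.}
\end{equation}
In particular $\pi(x*y)=\pi x+\pi y$, and $x*z=z*x=x+z$ for $z\in V_r$. For any
map $g:V_1\ra V_r$, the \emph{shear map} of $g$ is
$$S_g(x)=x+g(\pi x)=x*g(\pi x).$$
Since $r\ge2$ we have $\pi(V_r)=0$, so $S_g$ is a bijection with inverse
$S_{-g}$.

Let $d$ be a left invariant Riemannian metric on $N$, or a Carnot metric if $N$
is a Carnot group. Besides left invariance we use only the basic facts that $d$
is geodesic, induces the usual topology, and has compact closed balls
\cite{BBI}, \cite{M}. Thus $d$ and $|\cdot|$ have the same bounded sets, and
two maps $F,G:N\ra N$ are at finite distance if and only if $(-F(x))*G(x)$ is
bounded for $x\in N$.

A map $f$ of metric spaces is \emph{large scale Lipschitz} if
$d(f(x),f(y))\le L\,d(x,y)+C$ for some constants $L,C$ and all $x,y$. A
bijection is a quasiisometry if and only if both it and its inverse are large
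scale Lipschitz. If the domain of $f$ is geodesic and $\epsilon>0$ is fixed,
then
\begin{equation}\label{local}
f\text{ is large scale Lipschitz}\iff
\sup_{d(x,y)\le\epsilon}d(f(x),f(y))<\infty,
\end{equation}
because a geodesic of length $s$ can be cut into at most $s/\epsilon+1$ pieces
of length at most $\epsilon$.

\begin{theorem}[Xie]\label{main}
Let $g:V_1\ra V_r$ be any map. Then\newline
(1) $S_g$ is a quasiisometry of $(N,d)$ if and only if $g$ is large scale
Lipschitz;\newline
(2) $S_g$ is at finite distance from an affine map if and only if $g$ is at
finite distance from a linear map $V_1\ra V_r$.
\end{theorem}

\begin{proof}
(1) The values of $g$ are central, so for all $x,u\in N$,
\begin{equation}\label{increment}
(-S_g(x))*S_g(x*u)=u+g(\pi x+\pi u)-g(\pi x).
\end{equation}
Let $B$ be the closed unit ball of $d$ about $0$. By (\ref{local}), $S_g$ is
large scale Lipschitz if and only if the left side is bounded for $x\in N$ and
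$u\in B$. As $B$ is bounded, this means that $g(v+w)-g(v)$ is bounded for
$v\in V_1$ and $w\in\pi(B)$. Now $\pi(B)$ is a bounded neighborhood of $0$ in
$V_1$, so by (\ref{local}) again this holds if and only if $g$ is large scale
Lipschitz. The same applies to $-g$, and $S_{-g}=S_g^{-1}$. This proves (1).

(2) If $\ell:V_1\ra V_r$ is linear, then $\ell\circ\pi$ is a homomorphism into
the center, so $S_\ell$ is an automorphism. If $g-\ell$ is bounded, then so is
$(-S_\ell(x))*S_g(x)=(g-\ell)(\pi x)$.

Conversely, let $S_g$ be at finite distance from an affine map
$x\mapsto a*A_0x$. That map is at distance $d(0,a)$ from the automorphism
$Ax=a*A_0x*(-a)$. Hence
$$b(x):=(-Ax)*S_g(x)=\big((-Ax)*x\big)+g(\pi x)$$
is bounded. Consider the linear map $D=\id-A$, and let $k\le r$ be the largest
integer with $D(\N)\subset\N_k$. Then $[-Ax,x]=[Dx,x]\in\N_{k+1}$, so
(\ref{cbh}) gives
\begin{equation}\label{key}
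b(x)\equiv Dx+g(\pi x)\pmod{\N_{k+1}}.
\end{equation}
If $k<r$, then $g(\pi x)\in\N_{k+1}$. The linear map $\N\ra\N/\N_{k+1}$ induced
by $D$ then has bounded image and so is zero, contrary to the choice of $k$.
Therefore $k=r$. This means that $D$ takes values in $V_r$ and that (\ref{key})
is an equality. So $g(v)+Dv=b(v)$ is bounded for $v\in V_1$, and $g$ is at
finite distance from the linear map $-D|_{V_1}:V_1\ra V_r$.
\end{proof}

\begin{remark}\label{rk}
The identity (\ref{increment}) also gives Xie's observation that $S_g$ is
biLipschitz when $d$ is Riemannian and $g$ is $L$-Lipschitz. Take $|\cdot|$ to
be the Riemannian norm at $0$. The one parameter subgroup through $z$ shows
that $d(0,z)\le|z|$. Since $\pi$ is a Lie group homomorphism, its derivative
has constant norm $c$, so $|\pi u|\le c\,d(0,u)$. Hence
$$d(S_g(x),S_g(x*u))\le d(0,u)+L|\pi u|\le(1+cL)\,d(x,x*u),$$
and likewise for $S_{-g}$.
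\end{remark}

\section{Examples}\label{s2}

In this section we recover the examples that answer the questions of Cornulier
and Kleiner.

The abelian case has to be treated separately. When $r=1$ we have $V_1=V_r=\N$
and $S_g=\id+g$. Statement (2) and the ``only if'' half of (1) are then
immediate. The ``if'' half of (1) is false, as $g=-\id$ shows. So the
hypothesis $r\ge2$ cannot be dropped from Theorem \ref{main}. It is implicit in
\cite{X}, where the formula $S_g^{-1}=S_{-g}$ is used. The following
consequence holds for every step.

\begin{corollary}[Xie]\label{cor}
Let $N$ be a nontrivial simply connected nilpotent Lie group, with a left
invariant Riemannian metric or, if $N$ is a Carnot group, a Carnot metric. Then
some quasiisometric homeomorphism of $N$ is at infinite distance from every
affine map.
\end{corollary}

\begin{proof}
Choose $z\in V_r$ with $|z|=1/2$ and put $g(v)=|v|\,z$. This map is
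$\frac12$-Lipschitz. It is not at finite distance from a linear map, because
$g(v)+g(-v)=2|v|\,z$ is unbounded. If $r\ge2$, then $S_g$ and $S_{-g}$ are
continuous, and Theorem \ref{main} applies. If $r=1$, then $N$ is a Euclidean
space, and $S_g=\id+g$ is a biLipschitz homeomorphism by the contraction
principle. It is not at finite distance from an affine map, since $g$ is not.
\end{proof}

By Pansu's theorem \cite{P}, every biLipschitz homeomorphism of the
quaternionic Heisenberg group with its Carnot metric is affine. So, as Xie
points out, for that group the map in Corollary \ref{cor} is at infinite
distance from every biLipschitz homeomorphism.

\end{document}
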